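# Sharp compactness criteria for weighted Green operators of nonsymmetric elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinchover proved that if $W>0$ is a semismall perturbation of both $L$ and $L^*$, then the weighted Green operator is compact on the ground state spaces $L^p(\phi_p)$, $1\le p\le\infty$, and its spectrum is discrete and independent of $p$. We give necessary and sufficient conditions for each of these conclusions. For $1<p<\infty$ we bound the essential norm on both sides by an isocapacitary constant, with optimal constants and with no symmetry or sector condition. Compactness for $p=1$ and for $p=\infty$ is equivalent to semismallness for $L$ and for $L^*$, respectively, and these two conditions are different. We also construct a semismall perturbation of $-\Delta+1$ on $\mathbb R^3$ which is not small, answering a question of Pinchover.

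## 1. Introduction

### 1.1. Setting

We use the setting of [P1]. Let $\Omega$ be a noncompact connected Riemannian manifold of dimension $d$, and let $\nu$ be a measure with positive, locally Hölder density. Let
$$Lu=-\operatorname{div}(A\nabla u+u\tilde b)+b\cdot\nabla u+cu .$$
The divergence and the formal adjoint $L^*$ are taken with respect to $\nu$. The coefficients are real, and $A$ is symmetric, positive definite and locally Hölder. Let $W>0$ be a weight. We assume $b,\tilde b\in L^q_{\rm loc}$ and $c,W\in L^{q/2}_{\rm loc}$ for some $q>\max(d,2)$. Let $\lambda_0>-\infty$ be the largest $t$ for which $(L-tW)u=0$ has a positive solution.

Fix $\lambda<\mu\le\lambda_0$ and positive solutions of $(L-\mu W)\phi=0$ and $(L^*-\mu W)\tilde\phi=0$. Put $P=L-\lambda W$ and $a=\mu-\lambda$, and let $G$ be the minimal positive Green function of $P$. Define
$$Gg(x)=\int_\Omega G(x,y)g(y)\,d\nu(y),\qquad \mathcal Gf=G(Wf),\qquad dm=\phi W\tilde\phi\,d\nu ,$$
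and let $X_p=\{f: f/\phi\in L^p(m)\}$ with its natural norm. This is the space $L^p(\phi_p)$ of [P1], and $\|\mathcal G\|_{X_p}\le 1/a$ by [P1, Theorem 3.1].

We write $\|\mathcal G\|_{e,p}$ for the distance from $\mathcal G$ to the compact operators on $X_p$. The essential spectral radius is $r_{e,p}=\lim_n\|\mathcal G^n\|_{e,p}^{1/n}$. We speak of *ground state spaces* when $L-\lambda_0W$ is critical and $\mu=\lambda_0$, so that $\phi,\tilde\phi$ are the ground states.

Fix an exhaustion by smooth domains $\Omega_j\Subset\Omega_{j+1}$ and a point $x_0\in\Omega_1$. Put $K_j=\overline{\Omega_j}$ and $D_j=\Omega\setminus K_j$. If $L$ is subcritical, with Green function $G_L$, then $W$ is *semismall for $L$* [Mu] if
$$\lim_{j\to\infty}\ \sup_{y\in D_j}\int_{D_j}\frac{G_L(x_0,z)W(z)G_L(z,y)}{G_L(x_0,y)}\,d\nu(z)=0 .$$
It is *small* if the same holds with $x_0$ replaced by $x$ and the supremum taken over $x,y\in D_j$.

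### 1.2. Previous results

Theorems 6.1 and 6.4 of [P1] assume that $W$ is semismall for both $L$ and $L^*$. They show that $\mathcal G$ is compact on all the ground state spaces and has $p$-independent spectrum. This is the strongest result I know for general $L$, and it is restated in [GP]. Compactness for $p=\infty$, which needs only semismallness for $L^*$, goes back to [P2]. See [AT] for Schrödinger operators.

More is known under symmetry:

- Maz'ya's isocapacitary criterion [Ma], with its constants $1$ and $4$, characterizes boundedness and compactness for $p=2$. Das and Pinchover [DP] give a version with potentials.
- Quinn and Verbitsky [QV] characterize weak and strong type bounds for quasi-symmetric kernels satisfying a weak maximum principle.
- Takeda [T] and Matsuura [Mt] derive compactness of symmetric Markov semigroups from tightness conditions.

Pinchover [P3, §3] notes that no example is known of a semismall perturbation that is not small, or of a $G$-semibounded perturbation that is not $G$-bounded. I know of no later answer.

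### 1.3. Results

For compact $K\subset\Omega$ define
$$\operatorname{Cap}(K)=\inf\Big\{\int_\Omega g\tilde\phi\,d\nu:\ g\ge0,\ Gg\ge\phi\text{ on }K\Big\}.$$
This is a version of Fuglede's content (see [QV]) for the kernel $k(x,y)=G(x,y)/(\phi(x)\tilde\phi(y))$. With $K$ ranging over compact sets of positive measure, put
$$\beta=\lim_j\sup_{K\subset D_j}\frac{m(K)}{\operatorname{Cap}(K)},\qquad \gamma=\lim_j\sup_{K\subset D_j}\frac1{m(K)}\iint_{K\times K}k\,dm\,dm,$$
$$\tau=\lim_j\sup_{x\in\Omega}\int_{D_j}k(x,y)\,dm(y),\qquad \tilde\tau=\lim_j\sup_{y\in\Omega}\int_{D_j}k(x,y)\,dm(x).$$
Let $p'$ be the conjugate exponent. Let $v_p$ be the norm of the Volterra operator $f\mapsto\int_0^xf$ on $L^p(0,1)$. Thus $v_p\ge\frac12$ and $v_2=2/\pi$.

**Theorem A.**

1. *For $1<p<\infty$,*
$$v_p\,\beta\ \le\ \|\mathcal G\|_{e,p}\ \le\ pp'\,\beta .$$
*For each $p$, both constants are best possible in the setting of §1.1.*
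2. *We have $\beta/2\le\gamma\le2\beta$. Hence $\mathcal G$ is compact on $X_p$ for one, or all, $p\in(1,\infty)$ if and only if $\beta=0$, and if and only if $\gamma=0$.*
3. *We have $\|\mathcal G\|_{e,\infty}=\tau$, $\|\mathcal G\|_{e,1}=\tilde\tau$, and $\|\mathcal G\|_{e,p}\le\tilde\tau^{1/p}\tau^{1/p'}$ for $1<p<\infty$.*

**Theorem B.** *Let $L$ be subcritical. Then $W$ is semismall for $L^*$ if and only if $L-\lambda_0W$ is critical and $\mathcal G$ is compact on the ground state space $X_\infty$. The same holds with $L$ in place of $L^*$ and $X_1$ in place of $X_\infty$.*

Write $u\asymp v$ if $u/v$ lies between two positive constants. Let $\Lambda\in[\mu,\infty]$ be the supremum of those $t$ for which, on some $D_j$, there is a continuous weak supersolution $u\asymp\phi$ of $L-tW$. Define $\tilde\Lambda$ in the same way using $L^*$ and $\tilde\phi$. Call a spectrum *discrete* if its nonzero points are isolated eigenvalues of finite algebraic multiplicity.

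**Theorem C.**

1. *We have $r_{e,\infty}=(\Lambda-\lambda)^{-1}$, $r_{e,1}=(\tilde\Lambda-\lambda)^{-1}$, and $r_{e,p}\le r_{e,1}^{1/p}r_{e,\infty}^{1/p'}$ for $1<p<\infty$.*
2. *Fix $\lambda$ and take any two choices of $(p,\mu,\phi,\tilde\phi)$. Let $r$ be the larger of the two essential spectral radii. In $\{|z|>r\}$ the two realizations of $\mathcal G$ have the same spectrum and the same generalized eigenspaces.*
3. *The spectrum is discrete and independent of $p\in[1,\infty]$ if and only if $\Lambda=\tilde\Lambda=\infty$. If $\beta=0$, it is discrete and independent of $p\in(1,\infty)$.*

**Theorem D.** *Each of the following occurs for a subcritical $L$ and a weight $W>0$ with smooth coefficients.*

1. *$W$ is semismall for $L^*$ but not for $L$. On the ground state spaces $\mathcal G$ is compact for $1<p\le\infty$, while its spectrum for $p=1$ contains a circle.*
2. *$W$ is semismall for neither $L$ nor $L^*$. On the ground state spaces $\mathcal G$ is compact exactly for $1<p<\infty$, yet its spectrum is discrete and independent of $p\in[1,\infty]$.*
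3. *$L=-\Delta+1$ on $\mathbb R^3$, and $W$ is radial and semismall, but neither small nor $G$-bounded. For a suitable pair $\phi,\tilde\phi$ which are not ground states, $\mathcal G$ is compact on no $X_p$.*

The main new results are Theorem A(1), the necessity in Theorem B, the criterion in Theorem C(3), and Theorem D. The upper and lower bounds in Theorem A(1) both come from one splitting lemma, a smoothed form of partial balayage [GS].

Some of the supporting arguments are familiar. The localization at infinity and the supersolution argument for C(1) are close to the theory of Markov kernels in [W]. The proof of C(2) is the usual consistency argument, as in [D, §1.6]. Given Lemmas 1 and 2, the qualitative criterion $\gamma=0$ could also be obtained by applying [QV] to $k(x,y)+k(y,x)$, but without the optimal constants.

## 2. Preliminaries

We use the Harnack inequality, interior Hölder estimates, and the following standard facts (see [P1, §§2 and 5] and [P3, §2]).

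**(F1)** If $D\Subset\Omega$ is open, $z\in C(\overline D)$ is a weak subsolution of $P$ in $D$, and $z<0$ on $\partial D$, then $z\le0$ in $D$.

**(F2)** $G$ is the increasing limit of the Dirichlet Green functions $G_n$ of $\Omega_n$, and $G(y,x)$ is the Green function of $P^*$. If $u\ge0$ and $Pu\ge g\ge0$ in $\Omega$, then $Gg\le u$. For smooth coefficients, $G(Pu)=u$ for all $u\in C_c^\infty(\Omega)$.

**(F3)** Green functions and ground states have minimal growth: near infinity they are bounded by a multiple of any positive supersolution of the same equation defined near infinity. An operator having a global positive solution of minimal growth is critical. A ground state of $L-\lambda_0W$ satisfies $\mathcal G\phi=\phi/(\lambda_0-\lambda)$.

**(F4)** The operators $\mathcal G$ for different $\lambda<\mu$ satisfy the resolvent identity. Hence compactness on $X_p$ does not depend on $\lambda$.

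The isometry $f\mapsto f/\phi$ of $X_p$ onto $L^p=L^p(m)$ turns $\mathcal G$ into
$$Tf(x)=\int k(x,y)f(y)\,dm(y).$$
Let $\tilde T$ be the operator with the transposed kernel. It arises from $(L^*,\tilde\phi,\phi)$ as $T$ does from $(L,\phi,\tilde\phi)$, so general statements about $T$ also apply to $\tilde T$. By (F2), $T1\le 1/a$ and $\tilde T1\le1/a$. Moreover,
$$\operatorname{Cap}(K)=\inf\{\|f\|_1: f\ge0,\ Tf\ge1\text{ on }K\}.\tag{2.1}$$

Define $T_n$ using $G_n$. For bounded $f$, the function $u=\phi T_nf$ solves $Pu=W\phi f$ in $\Omega_n$, is continuous on $K_n$, and vanishes on $\partial\Omega_n$. By interior estimates, $\phi Tf$ solves the same equation in $\Omega$, and
$$\{Tf:\|f\|_\infty\le1\}\ \text{ is bounded and locally equicontinuous.}\tag{2.2}$$
By Dini's theorem, $T_nf\to Tf$ locally uniformly.

Since $T1_{K_1}$ is positive and continuous, $\operatorname{Cap}(K)<\infty$. Since $\|T\|_1\le1/a$, we also have $\operatorname{Cap}(K)\ge a\,m(K)$.

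**Lemma 1.** *If $f$ is real, bounded, and vanishes outside a nonempty compact set $K$, then $\sup_\Omega|Tf|=\max_K|Tf|$.*

*Proof.* Let $K\subset\Omega_n$ and $\varepsilon>0$. Since $P\phi\ge0$, the functions $\phi\,(\pm T_nf-\max_K|T_nf|-\varepsilon)$ are subsolutions in $\Omega_n\setminus K$. They are negative on the boundary of this set. Apply (F1), and let $\varepsilon\to0$ and $n\to\infty$. ∎

Let $\chi_j=1_{D_j}$, let $M_j$ be multiplication by $\chi_j$, and put $S_j=M_jTM_j$. Write $r_p$ for the spectral radius on $L^p$.

**Lemma 2.** *For $1\le p\le\infty$,*
$$\|T\|_{e,p}=\lim_j\|S_j\|_p,\qquad r_{e,p}=\lim_jr_p(S_j).$$
*Moreover $\|T\|_{e,1}=\tilde\tau$ and $\|T\|_{e,\infty}=\tau$.*

*Proof.* Put $N_j=I-M_j$. By (2.2), the Arzelà–Ascoli theorem and Lemma 1, both $N_jT$ and $TN_j$ are compact on $L^\infty$. The same holds for $\tilde T$, so by Schauder's theorem $N_jT$ and $TN_j$ are compact on $L^1$. An operator that is compact on $L^1$ and bounded on $L^\infty$ is compact on $L^p$ for $1<p<\infty$ [D, §1.6]. Thus $T-S_j=N_jT+M_jTN_j$ is compact on every $L^p$.

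Let $p<\infty$. Then $M_j\to0$ strongly, so $\|M_jC\|_p\to0$ for compact $C$. Hence $\limsup_j\|M_jR\|_p\le\|R\|_{e,p}$ for every bounded $R$. Using $0\le S_j^n\le M_jT^n$, we have
$$\|T\|_{e,p}\le\|S_j\|_p\le\|M_jT\|_p,\qquad r_{e,p}\le r_p(S_j)\le\|M_jT^n\|_p^{1/n}.$$
Letting $j\to\infty$ and then $n\to\infty$ gives both formulas. It also gives $\|T\|_{e,1}=\lim_j\|M_jT\|_1=\lim_j\sup\tilde T\chi_j=\tilde\tau$.

The space $L^1$ is the range of a norm-one projection in its bidual. Therefore an operator on $L^1$ and its adjoint have the same essential norm. The case $p=\infty$ now follows from the case $p=1$ for $\tilde T$. ∎

Lemma 2 and the Riesz–Thorin theorem, applied to $S_j$ and its powers, prove Theorem A(3) and the inequality in Theorem C(1).

## 3. The isocapacitary inequality

**Lemma 3 (splitting).** *Let $K$ be compact, $0\le f\le1_K$, and $0<\delta<\delta'$. Then $f=g+h$ with $g,h\ge0$ and*
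$$Tg\le\delta'\ \text{ on }\Omega,\qquad Tg>\delta\ \text{ on }\{h>0\}.$$

*Proof.* Choose a continuous $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[\delta',\infty)$. The map $v\mapsto T(f\,\theta(v))|_K$ is continuous on $C(K;\mathbb R)$, and by (2.2) its range is relatively compact. By Schauder's fixed point theorem it has a fixed point $v$.

Put $g=f\theta(v)$ and $h=f-g$, so that $Tg=v$ on $K$. Where $h>0$ we have $\theta(v)<1$, and hence $Tg>\delta$. The function $g$ vanishes outside the compact set $K\cap\{Tg\le\delta'\}$. Lemma 1 therefore gives $Tg\le\delta'$ everywhere. ∎

**Proposition 4.** *Let $D\subset\Omega$ be open and nonempty. Let $\kappa$ be the supremum of $m(K)/\operatorname{Cap}(K)$ over compact $K\subset D$ of positive measure. For $1<p<\infty$,*
$$v_p\,\kappa\le\|1_DT1_D\|_p\le pp'\kappa .\tag{3.1}$$
*For each such $K$,*
$$\frac{m(K)^2}{2\operatorname{Cap}(K)}\le\int_KT1_K\,dm\le2\kappa\,m(K).\tag{3.2}$$

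*Proof.* Note that $0<\kappa\le 1/a$. Fix a compact $K\subset D$ with $M=m(K)>0$.

*Upper bounds.* By (2.1) and inner regularity,
$$m(D\cap\{Tf>t\})\le\kappa\|f\|_1/t\qquad(f\ge0,\ t>0).\tag{3.3}$$
Fix $t>0$ and $n\in\mathbb N$, and let $\delta=t/(n+1)$ and $\delta'=t/n$. Starting from $h_0=1_K$, use Lemma 3 to write $h_{i-1}=g_i+h_i$ for $i=1,\dots,n$. Since $h_i\le1_K$, (3.3) gives
$$\|h_i\|_1\le m(K\cap\{Tg_i>\delta\})\le\frac\kappa\delta\|g_i\|_1=\frac\kappa\delta\big(\|h_{i-1}\|_1-\|h_i\|_1\big).$$
Hence $\|h_n\|_1\le(1+\delta/\kappa)^{-n}M$. Also $T1_K\le n\delta'+Th_n=t+Th_n$. Applying (3.3) to $h_n$ at height $\kappa$ and letting $n\to\infty$, we obtain
$$m(D\cap\{T1_K>t+\kappa\})\le e^{-t/\kappa}M.\tag{3.4}$$

Let $^*$ denote decreasing rearrangement on $(D,m)$. By (3.4), $(T1_K)^*(s)\le\kappa(1+\log(M/s))$ for $s<M$. By (3.3), $(T1_K)^*(s)\le\kappa M/s$ for $s\ge M$. Together these say
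$$(T1_K)^*(s)\le\kappa\int_0^M\frac{dr}{\max(r,s)}.$$
It follows that
$$\int_FT1_E\,dm\le\kappa\int_0^{m(F)}\!\!\int_0^{m(E)}\frac{dr\,ds}{\max(r,s)}$$
for compact $E\subset D$ and measurable $F\subset D$. By monotone convergence this holds for all measurable $E\subset D$. Taking $E=F=K$ gives the upper bound in (3.2).

For $f,g\ge0$ vanishing outside $D$, the layer-cake formula now gives
$$\int g\,Tf\,dm\le\kappa\int_0^\infty\!\!\int_0^\infty\frac{f^*(r)g^*(s)}{\max(r,s)}\,dr\,ds\le\kappa\,(p'+p)\|f\|_p\|g\|_{p'}.$$
The last step is Hardy's inequality on each of the regions $r<s$ and $s<r$. Since $p+p'=pp'$, this is the upper bound in (3.1).

*Lower bounds.* Put $C=\operatorname{Cap}(K)$ and take any $0<\delta<\delta'$. Starting from $h_0=1_K$, apply Lemma 3 **to $\tilde T$** repeatedly, obtaining $h_{n-1}=g_n+h_n$ for all $n\ge1$. Since $\sum\|g_n\|_1\le M$,
$$\delta\|h_n\|_1\le\|\tilde Tg_n\|_1\le\|g_n\|_1/a\to0 .$$
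Thus $\sum g_n=1_K$ almost everywhere.

If $f$ is admissible in (2.1), then
$$\|g_n\|_1\le\int g_nTf\,dm=\int f\,\tilde Tg_n\,dm\le\delta'\|f\|_1 .$$
Hence $\|g_n\|_1\le\delta'C$. For $i<n$ we have $g_n\le h_i$, and therefore
$$\int g_n\tilde Tg_i\,dm\ge\delta\|g_n\|_1\ge\frac{\delta}{\delta'C}\|g_i\|_1\|g_n\|_1.\tag{3.5}$$

Discard the indices with $\|g_n\|_1=0$. Divide $(0,M)$ into consecutive intervals $I_n$ of lengths $\|g_n\|_1\le\delta'C$. Take nonnegative $\psi\in L^{p'}(0,M)$ and $\omega\in L^p(0,M)$, and let $\psi_n,\omega_n$ be their averages on $I_n$. Put
$$f=\sum\psi_ng_n,\qquad g=\sum\omega_ng_n .$$
By Jensen's inequality, $\|f\|_{p'}\le\|\psi\|_{p'}$ and $\|g\|_p\le\|\omega\|_p$. By (3.5),
$$\int f\,Tg\,dm\ge\frac{\delta}{\delta'C}\sum_{i<n}\int_{I_i}\psi\int_{I_n}\omega\ \ge\ \frac{\delta}{\delta'C}\iint_{s-r>\delta'C}\psi(r)\omega(s)\,dr\,ds .$$

Let $\delta'\to0$ with $\delta/\delta'\to1$. The right side tends to $C^{-1}\iint_{r<s}\psi(r)\omega(s)\,dr\,ds$. The supremum of this quantity over unit vectors $\psi,\omega$ is $v_pM/C$, which proves the lower bound in (3.1). The choice $\psi=\omega=1$ gives $f=g=1_K$ and the lower bound in (3.2). ∎

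Taking $D=D_j$ and using Lemma 2 proves Theorem A(2) and the inequalities in Theorem A(1).

### Optimality of the constants

We use the following test here and in §6. Suppose the coefficients are smooth and $z\ne0$. Let $0\ne f_n\in C_c^\infty(\Omega)$ have supports leaving every compact set, and suppose that
$$\|(W\phi)^{-1}P(\phi f_n)-zf_n\|_p=o(\|f_n\|_p).\tag{3.6}$$
Applying $T$ and using (F2) gives $\|f_n-zTf_n\|_p=o(\|f_n\|_p)$. So $1/z$ is in the spectrum of $T$ on $L^p$, and $\|T\|_{e,p}\ge1/|z|$ by Lemma 2.

*The constant $pp'$.* Take $\Omega=(0,\infty)$ with Lebesgue measure, $L=-d^2/dx^2$, $W=x^{-2}$, $\mu=0$, $\phi=\tilde\phi=1$ and $\lambda=-a$. Since $G(x,y)\le\min(x,y)$, we have $\operatorname{Cap}(K)\ge1/\min K\ge m(K)$. Thus $\beta\le1$.

For $0\neq\eta\in C_c^\infty(1,2)$, the functions $f_n=x^{1/p}\eta(n^{-1}\log x)$ satisfy (3.6) with $z=a+1/(pp')$. Hence $\|T\|_{e,p}\ge(a+1/(pp'))^{-1}$, which tends to $pp'$ as $a\to0$.

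*The constant $v_p$.* Take $\Omega=(0,1)\times\mathbb R$ with Lebesgue measure, $L=-\varepsilon\Delta+\partial_x$, $W=1$, $\mu=0$, $\phi=\tilde\phi=1$ and $\lambda=-\varepsilon$. For bounded $f=f(x)\ge0$, (F2) gives
$$Tf\le\int_0^1\min\{1,e^{(x-s)/\varepsilon}\}f(s)\,ds,$$
because the right side is a nonnegative solution of $Lu=f$. The operator on the right has norm at most $v_p+\varepsilon$ on $L^p(0,1)$. Since $T$ is a convolution in $y$, Minkowski's inequality gives $\|T\|_p\le v_p+\varepsilon$.

Fix $\sigma\in(0,\frac12)$ and let $K=[\sigma,1-\sigma]\times[0,1]$. Choose $u=\zeta(x)\xi(y)\in C_c^\infty(\Omega)$ equal to $1$ on $K$. Here $\zeta$ first increases from $0$ to $1$ and then decreases, $\xi\ge0$, and $\int\xi\le1+\sigma$. Since $u\le T((Pu)_+)$,
$$\operatorname{Cap}(K)\le\|(Pu)_+\|_1\le1+\sigma+C_\sigma\varepsilon .$$
The same bound holds for all translates of $K$ in $y$. So $\beta\ge(1-2\sigma)/(1+\sigma+C_\sigma\varepsilon)$. As $\sigma$ is arbitrary, $\limsup_{\varepsilon\to0}\|T\|_{e,p}/\beta\le v_p$. This completes the proof of Theorem A. ∎

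## 4. Proof of Theorem B

Semismallness for $L^*$ means
$$\lim_j\sup_{x\in D_j}\int_{D_j}\frac{G_L(x,z)W(z)G_L(z,x_0)}{G_L(x,x_0)}\,d\nu(z)=0.\tag{4.1}$$

Assume (4.1). By a theorem of Murata and Pinchover ([Mu]; see [P1, Remark 2.7]), $\lambda_0>0$, the operator $L-\lambda_0W$ is critical, and $\phi\asymp G_L(\cdot,x_0)$ on $D_1$. By (F4) we may take $\lambda=0$. Then (4.1) says that $\|S_j\|_\infty\to0$, so $T$ is compact on $L^\infty$ by Lemma 2.

Conversely, assume that $L-\lambda_0W$ is critical and $T$ is compact on $L^\infty$. Since $L$ is subcritical, $\lambda_0>0$, and we may again take $\lambda=0$. By (F3), $T1=1/\lambda_0$. By Lemma 2, $\tau=0$. Hence for some $j$,
$$\frac1{2\lambda_0}\le T1_{K_j}\le\frac1{\lambda_0}\quad\text{on }\Omega .$$
For $x\in D_{j+1}$, the function $G_L(x,\cdot)$ is a positive solution of $L^*v=0$ in $\Omega_{j+1}$. Harnack's inequality therefore gives
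$$\phi(x)\asymp\int_{K_j}G_L(x,y)W(y)\phi(y)\,d\nu(y)\asymp G_L(x,x_0)\qquad(x\in D_{j+1}).$$
With this comparison, $\tau=0$ implies (4.1).

Finally, $T$ is compact on $L^1$ if and only if $\tilde T$ is compact on $L^\infty$, and criticality is preserved by taking adjoints. So the second assertion is the first one applied to $L^*$. ∎

## 5. Proof of Theorem C

**(1)** By duality it suffices to treat $p=\infty$.

Let $s>0$ satisfy $s\,r_{e,\infty}<1$. By Lemma 2, $s\,r_\infty(S_j)<1$ for some $j$. Since $(TM_j)^n=TS_j^{n-1}M_j$, the series $h=\sum_{n\ge0}s^n(TM_j)^n1$ converges uniformly. Thus $h\asymp1$ and $h=1+sT(\chi_jh)$. The continuous function $u=\phi h$ satisfies
$$Pu=aW\phi+s\chi_jWu\ge sWu\quad\text{in }D_j.$$
Hence $\Lambda\ge\lambda+s$. This proves $(\Lambda-\lambda)^{-1}\le r_{e,\infty}$.

Conversely, let $s>0$. Suppose that $u=\phi h$ is continuous on $D_j$, with $Pu\ge sWu$ and $0<c\le h\le C$ there. For $l>j+1$ put $\varepsilon_l=\max_{K_{j+1}}T(\chi_lh)$. By dominated convergence and Dini's theorem, $\varepsilon_l\to0$.

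For $n>l$, the function
$$\phi\,\big(T_n(\chi_lh)-h/s-\varepsilon_l\big)$$
is a subsolution in $\Omega_n\setminus K_{j+1}$ and is negative on the boundary. Applying (F1) and letting $n\to\infty$ gives
$$T(\chi_lh)\le(1/s+\varepsilon_l/c)\,h\quad\text{on }D_l .$$
Since $h\asymp1$, iteration gives $r_\infty(S_l)\le1/s+\varepsilon_l/c$. By Lemma 2, $r_{e,\infty}\le1/s$. This proves the reverse inequality.

**(2)** Call the two spaces $Y_1,Y_2$, and let $R_1(z),R_2(z)$ be the resolvents. By the analytic Fredholm theorem, both spectra in $\{|z|>r\}$ consist of isolated eigenvalues of finite algebraic multiplicity.

Let $\mathcal D$ be the space of bounded measurable functions with compact support. It lies in both $Y_i$. It is dense when the exponent is finite and weak\* dense otherwise.

For $f,g\in\mathcal D$, the two functions $z\mapsto\int gW R_i(z)f\,d\nu$ are meromorphic in $\{|z|>r\}$. They agree for large $|z|$ by the Neumann series, so they agree throughout. Integrating around any $z_0$ with $|z_0|>r$ shows that the Riesz projections $\Pi_1,\Pi_2$ at $z_0$ agree on $\mathcal D$.

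Each $\Pi_i$ has finite rank. It is also weak\* continuous when the exponent is $\infty$, since $\mathcal G$ is then an adjoint operator. Therefore
$$\Pi_1Y_1=\Pi_1\mathcal D=\Pi_2\mathcal D=\Pi_2Y_2 ,$$
which is the assertion.

**(3)** The spectrum on $X_p$ is discrete if and only if $r_{e,p}=0$. In that case it contains $0$, because $X_p$ is infinite dimensional. Now apply (1), (2) and Theorem A. ∎

## 6. Proof of Theorem D

### 6.1. Semismall for $L^*$ but not for $L$

Let $\Omega=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ with coordinates $(x,\theta)$, and let $d\nu=e^{-x^2/2}dx\,d\theta$. The vector field
$$B=x\cos\theta\,\partial_x+(x^2-1)\sin\theta\,\partial_\theta$$
is divergence free with respect to $\nu$. Put $H=-\Delta+x\partial_x-B$ and $w=1+\cos\theta\in[0,2]$. Then
$$H=-\Delta+x(2-w)\partial_x-(x^2-1)\sin\theta\,\partial_\theta,\qquad H^*=-\Delta+xw\,\partial_x+(x^2-1)\sin\theta\,\partial_\theta .$$
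Choose a smooth $W>0$ with
$$W=\frac{w+x^{-2}}{\log|x|}\qquad(|x|\ge3),$$
and let $L=H+W$.

We have $H1=H^*1=0$ and $H\log|x|=x^{-2}+2-w>0$. Suppose $v$ is a positive supersolution of $H$ on $\{|x|\ge R\}$, $R>1$, with $v\ge1$ on $\{|x|=R\}$. The maximum principle gives $1\le v+\varepsilon\log|x|$ for every $\varepsilon>0$. So $1$ has minimal growth and $H$ is critical. Thus $L$ is subcritical, $\lambda_0=1$, and $\phi=\tilde\phi=1$. Take $\lambda=0$.

*Compactness on $L^\infty$.* Since $\sin^2\theta=w(2-w)$,
$$H(w^2)=4w^2-6w+2(x^2-1)w^2(2-w).$$
Let $|x|\ge25$. If $w\ge7/4$, then $H(w^2)\ge w$. If $w\le7/4$, then
$$H(w^2)-w\ge\tfrac12x^2w^2-7w\ge-25x^{-2}.$$
Also $H(-|x|^{-1})=2|x|^{-3}+(2-w)|x|^{-1}$. Adding these, we get
$$H\big(w^2-|x|^{-1}\big)\ge\frac w2+\frac1{|x|}\ge\frac12W\log|x|\qquad(|x|\ge25).$$

Extend $w^2-|x|^{-1}$ from $\{|x|\ge25\}$ to a smooth bounded function on $\Omega$, and add a large constant. The result $V$ satisfies $V>0$ and $LV\ge0$ everywhere, and $LV\ge\frac12W\log|x|$ for $|x|\ge25$. By (F2),
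$$T1_{\{|x|>R\}}\le \frac{2\sup V}{\log R}\qquad(R\ge25).$$
So $\tau=0$. By Theorems A and B, $T$ is compact for $1<p\le\infty$, and $W$ is semismall for $L^*$.

*The spectrum on $L^1$.* For $x>3$ let $U=\log\log x$. Then $H^*U=W+(U')^2$ and $(U')^2/W\le1/\log x$. For smooth $F$,
$$W^{-1}L^*\big(F(U)\big)=F(U)+F'(U)+\frac{(U')^2}{W}\big(F'(U)-F''(U)\big).$$
Let $\xi\in\mathbb R$ and $0\ne\eta\in C_c^\infty(1,2)$. The functions $f_n=e^{i\xi U}\eta(U/n)$, extended by zero, satisfy (3.6) for $L^*$ with $p=\infty$ and $z=1+i\xi$.

So the spectrum of $\tilde T$ on $L^\infty$, which equals that of $T$ on $L^1$, contains every $(1+i\xi)^{-1}$. It therefore contains the circle $|z-\frac12|=\frac12$. In particular $T$ is not compact on $L^1$, and by Theorem B, $W$ is not semismall for $L$.

### 6.2. Discrete $p$-independent spectrum without semismallness

Here and in §6.3, $L=-\Delta+1$ on $\mathbb R^3$, so that
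$$G_L(x,y)=\frac{e^{-|x-y|}}{4\pi|x-y|}.$$
Put $r=|x|$ and $E=G_L(\cdot,0)$.

Choose $\eta_n\in C^\infty(S^2)$ with disjoint supports, $0\le\eta_n\le1$ and $\max\eta_n=1$. Choose a smooth nondecreasing $\rho$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $f_n=\eta_n(x/r)\rho(r/R_n)$.

We have $|\Delta f_n|+|\nabla f_n|^2\le C_nr^{-2}1_{\{r\ge R_n\}}$, with $C_n$ independent of $R_n$. Choose $1\le R_n\to\infty$ so fast that this bound is at most $r^{-7/4}$. On $\{r\ge1\}$ put
$$F=\sum_nf_n-2r^{-1/2},\qquad W=\partial_rF=r^{-3/2}+\sum_n\partial_rf_n,$$
and extend $W$ to a smooth positive function on $\mathbb R^3$. Then $F$ is bounded, $W=O(1/r)$, and $|\Delta F|+|\nabla F|^2=o(W)$ at infinity.

For every $t>0$, as $r\to\infty$,
$$\frac{L(Ee^{tF})}{Ee^{tF}}=2t\Big(1+\frac1r\Big)W-t\Delta F-t^2|\nabla F|^2=(2t+o(1))W .$$
Thus $Ee^{tF}\asymp E$ is a supersolution of $L-tW$ near infinity.

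Since $W\to0$, the embedding $H^1(\mathbb R^3)\subset L^2(W\,dx)$ is compact. So $\lambda_0>0$ is an eigenvalue, $L-\lambda_0W$ is critical with ground state $\phi=\tilde\phi$, and $\mathcal G$ is compact on $X_2=L^2(W\,dx)$. By Theorem A it is compact for all $1<p<\infty$.

Minimal growth of $\phi$ gives $\phi\le CEe^{\lambda_0F}$ near infinity. Minimal growth of $E$ gives $E\le C\phi$ there. Hence $\phi\asymp E$ near infinity, and $\Lambda=\tilde\Lambda=\infty$. By Theorem C, the spectrum is discrete and independent of $p\in[1,\infty]$.

On the other hand, $Ef_n$ is a Schwartz function and
$$L(Ef_n)=E\big(2(1+1/r)\partial_rf_n-\Delta f_n\big)\le5EW1_{\{r\ge R_n\}}.$$
At a point $x$ where $f_n(x)=1$, this gives
$$\int_{|z|\ge R_n}G_L(x,z)W(z)E(z)\,dz\ge\tfrac15E(x).$$
So $W$ is not semismall for $L=L^*$. By Theorem B, $\mathcal G$ is compact on neither $X_1$ nor $X_\infty$.

### 6.3. Semismall but not small

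Put $\ell_n=16^n$ and $R_n=64^n$, and let $J_n=[R_n-2\cdot4^n,\,R_n+2\cdot4^n]$. Since $\sum8^{-n}|J_n|<\infty$, there is a smooth bounded $w>0$, constant near $0$, with
$$w=8^{-n}\ \text{on }J_n,\qquad\int_0^\infty w(s)\,ds<\infty.$$
Let $W(x)=w(|x|)$.

*$W$ is semismall.* For $|y|=r$, the mean of $G_L(\cdot,y)$ over the sphere $\{|z|=s\}$ is $\sinh(\min(r,s))\,e^{-\max(r,s)}/(4\pi rs)$. Hence
$$\int_{|z|>R}\frac{G_L(0,z)W(z)G_L(z,y)}{G_L(0,y)}\,dz=\int_R^\infty e^{r-s}\sinh(\min(r,s))\,e^{-\max(r,s)}w(s)\,ds\le\frac12\int_R^\infty w .$$
This tends to $0$ as $R\to\infty$, uniformly in $y$. The case $R=0$ shows that $W$ is also $G$-semibounded.

*$W$ is not small.* Write $z=(z_1,z')\in\mathbb R\times\mathbb R^2$ and fix a unit vector $\mathbf e\in\mathbb R^2$. With $\ell=\ell_n$ and $R=R_n$, put
$$x_n=(-\ell,R\mathbf e),\qquad y_n=(\ell,R\mathbf e),\qquad Q_n=\{|z_1|\le\ell/2,\ |z'-R\mathbf e|\le\sqrt\ell\}.$$
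For $z\in Q_n$ we have $\big||z|-R\big|\le\sqrt\ell+\ell^2/(8R)\le2\cdot4^n$, so $W=8^{-n}$ on $Q_n$.

For such $z$ we also have $|x_n-z|\le\ell+z_1+1$ and $|z-y_n|\le\ell-z_1+1$. Each of these distances is at most $2\ell$, and their sum is at most $|x_n-y_n|+2$. Since $|Q_n|=\pi\ell^2$,
$$\int_{Q_n}\frac{G_L(x_n,z)W(z)G_L(z,y_n)}{G_L(x_n,y_n)}\,dz\ge\frac{e^{-2}}{8\pi\ell}\,8^{-n}\pi\ell^2=\frac{2^n}{8e^2}\to\infty .$$
Both $x_n,y_n$ and $Q_n$ leave every compact set, so $W$ is not small. It is not $G$-bounded either, since that would require these integrals to be bounded.

*Failure of compactness for other $\phi,\tilde\phi$.* Take $\mu=0$, $\phi=e^{z_1}$, $\tilde\phi=e^{-z_1}$ and $\lambda=-a<0$. Then $dm=W\,dz$ and
$$(W\phi)^{-1}P(\phi f)=af-W^{-1}(\Delta f+2\partial_1f).$$
Let $\eta\ne0$ be a smooth function supported in $\{|z_1|\le\frac12,\ |z'|\le1\}$, and put
$$f_n(z)=\eta\big(z_1/\ell_n,\,(z'-R_n\mathbf e)/\sqrt{\ell_n}\big).$$
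Then $W^{-1}(\Delta f_n+2\partial_1f_n)$ is supported in $Q_n$ and is $O(8^n/\ell_n)=O(2^{-n})$. Since $W$ is constant on $Q_n$, (3.6) holds with $z=a$ for every $p$. Hence $\|\mathcal G\|_{e,p}=1/a$ for all $1\le p\le\infty$. ∎
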